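\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed,cite}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\g}{\mathfrak g}

\title{How all Higgs potentials get their shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In string-localized quantum field theory, the string independence of the S-matrix is known to fix the Higgs potential in models with one scalar particle. We solve this condition at tree level for every finite set of particles of arbitrary mass and finite spin. Each power-counting renormalizable solution has the S-matrix of a Yang--Mills--Higgs theory, possibly with abelian St\"uckelberg masses, and particles of spin larger than one do not interact. The first three orders determine the theory, and any propagators allowed by power counting may be used. The ``hidden gauge invariance'' recently observed in examples is therefore necessary. The admissible scalar potentials are exactly the invariant quartic polynomials with the prescribed masses. Whenever a scalar couples to two vector bosons, the potential has a second, degenerate vacuum.
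\end{abstract}

\section{Introduction}

String-localized quantum field theory (SQFT) describes vector bosons by potentials that act on the physical Hilbert space and have the short-distance dimension of a scalar field. These potentials depend on an auxiliary string. The Principle of String Independence (PSI) demands that the S-matrix does not.

Mund, Rehren and Schroer \cite{MRS} imposed the PSI on one vector boson of mass $m$ and one scalar of mass $m_H$. Working at tree level through third order in the coupling constant $g$, they found that the scalar must have the potential
\begin{equation}\label{VH}
V(H)=\frac{m_H^2}{8v^2}\,H^2(H+2v)^2,\qquad v=m/g.
\end{equation}
Gracia-Bond\'ia, Rehren and V\'arilly \cite{GRV} extended this to several vector bosons and one scalar. They derived the consistency equations, solved them for the electroweak masses, and found the Higgs self-coupling to be universal. Rehren \cite{R24}, and Hemprich and Rehren \cite{HR}, formulated the obstructions to string independence in all orders. Most recently, Rehren \cite{R26} observed that the known bosonic solutions are gauge-invariant Lagrangians in disguise, and proved that this ``hidden gauge invariance'' implies their string independence in all orders at tree level.

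In these works gauge invariance is found model by model, and serves as a sufficient condition. It remained open whether other solutions exist. There is much room for them. One may add scalars and fermions, drop parity, or change the propagators by string-dependent contact terms. Moreover, there are string-localized potentials of dimension one for \emph{every} integer spin \cite{MO,MRS1}, so that power counting alone does not exclude higher spins.

We show that there are no other solutions. For an arbitrary finite particle content, Theorem~\ref{main} identifies the string-independent renormalizable tree-level S-matrices with the gauge-invariant Lagrangians of spin $\le1$ that have the given masses. All higher spins are inert, to use Schroer's term from the infinite-spin case \cite{Sch}. For spins $\le 1$ and the standard propagators, the interaction density itself is determined, and string independence through third order implies it in all orders. The result \eqref{VH} is the simplest instance.

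We work with amplitudes rather than with obstruction maps. This avoids any assumption on the way obstructions are cancelled. The main idea is that the PSI allows one to choose the string independently on each line of a diagram, and even to take it complex and lightlike. One such choice eliminates the cubic couplings of higher spins. Another turns the difference between the amplitudes of two models into a polynomial of known degree.

\paragraph{Plan of the paper.}
Section~\ref{s:setting} defines the models, and states the theorem and four lemmas. Section~\ref{s:general} proves the theorem order by order and derives the shape of the potential. Section~\ref{s:comp} relates the result to earlier work, including the classical theorem on tree unitarity. The four lemmas are proved in the appendices.

\section{The setting}\label{s:setting}

\subsection{String-localized fields of any spin}

We consider finitely many particles in four dimensions, each with a mass $m\ge0$ and a finite spin $s$ (helicities $\pm s$ if $m=0$). Charged particles count as pairs of neutral ones. Let $c$ be a real test function of total weight one on the spacelike unit vectors. On a plane wave $e^{-ikx}$, the smeared string integration acts as multiplication by $-in(k)$, where
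\[
n(k)=\int d\sigma(e)\,c(e)\,\frac{e}{e\cdot k-i0},\qquad n\cdot k=1.
\]
It is convenient to use five-vectors with the product $u\cdot u'=u_\mu u'^\mu-u_5u_5'$. Four-vectors have vanishing fifth component, and $K:=(k,m)$. For a polarization vector $\eps$ with $\eps\cdot k=0$, put
\begin{equation}\label{u}
u=\eps-(n\cdot\eps)\,K .
\end{equation}
On the mass shell, $K^2=K\cdot u=n\cdot u=0$ and $u^2=\eps^2$. For spin one, $u_\mu$ is the wave function of the potential $A_\mu(c)$ of \cite{MRS}, and $iu_5$ is that of the rescaled escort field $\chi=m\phi(c)$. There is no escort field if $m=0$.

For integer spin $s>1$, the usual polarization tensors are spanned by the $\eps^{\otimes s}$ with $\eps^2=0$. For $s=\ell+\frac12$ they are spanned by $\eps^{\otimes\ell}\otimes\psi$ with $\eps^2=0$ and $(\slashed k-m)\psi=\slashed\eps\psi=0$. Replacing each $\eps$ by $u$ defines the string-localized potential and its escort fields; see \cite{MO,MRS1} for the bosonic case. Fields of spin $0$ and $\frac12$ are the usual ones. All these fields have dimension $1$ (bosons) or $\frac32$ (fermions), and a derivative adds $1$.

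\subsection{The Principle of String Independence}

\begin{definition}\label{model}
A \emph{model} consists of the following data.

(a) An interaction $L=gL_1+\frac12g^2L_2$, with $L_1$ cubic and $L_2$ quartic in the above fields and their derivatives. It is hermitean, invariant under the proper Lorentz group, and of dimension $\le4$.

(b) For any two fields $X,Y$ occurring in $L$, of dimensions $d_X,d_Y$, a propagator
\[
\sum\nolimits_m\frac{D^m_{XY}(k,n,\bar n)}{k^2-m^2+i0},\qquad n=n(k),\quad\bar n=-n(-k).
\]
The $D^m_{XY}$ are Lorentz covariant polynomials, compatible with hermiticity, of degree $\le d_X+d_Y-2$ when $n$ and $\bar n$ are given degree $-1$. At $k^2=m^2$ they reduce to the polarization sum over the particles of mass $m$.
\end{definition}

Condition (b) admits both point-like and string-integrated renormalizations of the propagators. Let $M_N$ be the sum of the connected tree diagrams with $N$ legs, all momenta incoming. It is of order $g^{N-2}$, and from now on $g$ is absorbed in the couplings.

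The PSI in first order is the $L$-$Q$-pair condition $\delta_cL_1=\pa_\mu Q_1^\mu$ of \cite{MRS}, with $Q_1$ a Wick polynomial in the fields and their string variations. In order $N-2\ge2$ we require only that $M_N$ be independent of $c$ at generic physical momenta.

The lines of the diagrams carry the momenta $k_I=\sum_{i\in I}k_i$, where $I$ is a set of legs, determined up to its complement. We may regard $M_N$ as a rational function of complex on-shell momenta and a polynomial in complex vectors $n_I=\bar n_I$, subject only to $n_I\cdot k_I=1$.

\begin{lemma}\label{indep}
If the PSI holds in order $N-2$, then $M_N$ is independent of all $n_I$. In particular, it is unchanged by $u\to u+\alpha K$, $\alpha\in\mathbb C$, on any external leg.
\end{lemma}

We also introduce a scale parameter $\lambda$. Multiply all masses by $\lambda$, and every term of $L$ and $D^m$ by the power of $\lambda$ that brings it to the maximal dimension or degree. For $\lambda\ne0$ this is a change of units. A tree has one more vertex than internal lines. Hence $M_N$ is homogeneous of degree $4-N$ in $(k,1/n,\lambda)$, if each $u$ has degree $0$ and each external spinor has degree $\frac12$.

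\subsection{Gauge Lagrangians and the main theorem}

We collect the fields of spin $\le1$ as follows. The potentials $A^a_\mu$ take values in a Euclidean space $\g$. The escort fields $\chi^a$ and the physical scalars $H_i$ form a multiplet $\Phi$ in a Euclidean space $E$. The spin-$\frac12$ fields form a multiplet $\psi$ of Weyl spinors. For $w\in\g$, let $t_w\in E$ have the components $\chi^a=m_aw^a$, $H_i=0$. Consider
\begin{equation}\label{LL}
\LL=-\tfrac14\la\mathcal F_{\mu\nu},\mathcal F^{\mu\nu}\ra+\tfrac12\la D_\mu\Phi,D^\mu\Phi\ra-V(\Phi)
+i\psi^\dagger\bar\sigma^\mu D_\mu\psi-\tfrac12\big(\psi^T\mathsf m(\Phi)\psi+\text{h.c.}\big),
\end{equation}
\[
\mathcal F_{\mu\nu}=\pa_\mu A_\nu-\pa_\nu A_\mu-[A_\mu,A_\nu],\quad
D_\mu\Phi=\pa_\mu\Phi-t_{A_\mu}-T_{A_\mu}\Phi,\quad
D_\mu\psi=\pa_\mu\psi-\theta_{A_\mu}\psi .
\]
The bracket on $\g$ is given by totally antisymmetric constants $f_{abc}$. The matrices $T_w$ are antisymmetric and the $\theta_w$ antihermitean, both linear in $w$. The symmetric matrix $\mathsf m(\Phi)=\mathsf m(0)+Y(\Phi)$ consists of the fermion masses and a part linear in $\Phi$. Finally, $V=\frac12\sum_i m_i^2H_i^2+V_3+V_4$ with real $V_j$ homogeneous of degree $j$. The quadratic part $\LL_0$ of \eqref{LL} is fixed by the particle content.

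No algebraic relations are assumed so far. Under
\begin{equation}\label{delta}
\delta A_\mu=\pa_\mu w+[w,A_\mu],\qquad\delta\Phi=t_w+T_w\Phi,\qquad\delta\psi=\theta_w\psi ,
\end{equation}
the variation of $\LL$ is governed by the defects
\begin{align*}
J(w,x,y)&=[w,[x,y]]-[[w,x],y]-[x,[w,y]], & r(w,x)&=T_wt_x-T_xt_w-t_{[w,x]},\\
\rho(w,x)&=[T_w,T_x]-T_{[w,x]}, & \Theta(w,x)&=[\theta_w,\theta_x]-\theta_{[w,x]},\\
Z_w(\Phi)&=Y(t_w+T_w\Phi)+\theta_w^T\mathsf m(\Phi)+\mathsf m(\Phi)\theta_w, & U_w(\Phi)&=\la t_w+T_w\Phi,\nabla V(\Phi)\ra .
\end{align*}
Indeed, direct substitution gives
\begin{gather*}
\delta\mathcal F_{\mu\nu}=[w,\mathcal F_{\mu\nu}]+J(w,A_\mu,A_\nu),\qquad
\delta D_\mu\psi=\theta_wD_\mu\psi+\Theta(w,A_\mu)\psi,\\
\delta D_\mu\Phi=T_wD_\mu\Phi+r(w,A_\mu)+\rho(w,A_\mu)\Phi .
\end{gather*}
Thus $\delta\LL=\NN_w$ with
\begin{align}\label{N}
\NN_w={}&-\tfrac12\la\mathcal F^{\mu\nu},J(w,A_\mu,A_\nu)\ra+\la D^\mu\Phi,\,r(w,A_\mu)+\rho(w,A_\mu)\Phi\ra\notag\\
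&+i\psi^\dagger\bar\sigma^\mu\Theta(w,A_\mu)\psi-\tfrac12\big(\psi^TZ_w(\Phi)\psi+\text{h.c.}\big)-U_w(\Phi).
\end{align}
We write $\NN^{(j)}$ and $U^{(j)}$ for the parts of degree $j$ in the fields. The part $\NN^{(1)}$ always vanishes.

We call $\LL$ a \emph{gauge Lagrangian} if all six defects vanish. Then $\g$ is a Lie algebra of compact type, it acts on $E$ by affine isometries and on $\psi$ unitarily, and the potential and the Yukawa term are invariant.

The \emph{kinematical} propagators are the standard ones for spins $0$ and $\frac12$, and are differentiated for derivative fields. For a vector boson they connect two five-component currents $j',j$, up to a universal constant, by
\begin{equation}\label{kin}
\frac{\big(j'-n\,(K\cdot j')\big)\cdot\big(j-\bar n\,(K\cdot j)\big)}{k^2-m^2}.
\end{equation}
This is the choice $c_B=c_H=0$ of \cite{MRS}. By the amplitudes of $\LL$ we mean those of $L=\LL-\LL_0$ with kinematical propagators, all particles of spin $>1$ being free.

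\begin{theorem}\label{main}
Fix a finite set of particles of arbitrary masses and finite spins.

(i) Every gauge Lagrangian satisfies the PSI at tree level in all orders.

(ii) If a model satisfies the PSI through third order, there is a unique gauge Lagrangian $\LL$ with the same amplitudes $M_3,M_4,M_5$. If the model satisfies the PSI in all orders, all its tree amplitudes are those of $\LL$. In particular, they vanish whenever a particle of spin $>1$ is involved.

(iii) Suppose that a model satisfies the PSI through third order, contains only fields of spin $\le1$, and has kinematical propagators. Then $L=\LL-\LL_0$ up to a total derivative, and the PSI holds in all orders.
\end{theorem}

The new content is in (ii) and (iii). Part (i) is essentially the gauge independence of tree amplitudes in axial gauges, and was proved for the bosonic Standard Model interactions in \cite{R26}. It follows from a Ward identity that we need also when $\NN\neq0$.

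\begin{lemma}\label{ward}
Consider an action with quadratic part $\LL_0$ and kinematical propagators. Write its variation under \eqref{delta} as $\int\NN_w$, with no derivatives on $w$. Suppose that $\NN^{(j)}=0$ for $j<N-1$. Then $M_N$ is independent of the strings on internal lines. If leg $1$ is the vector boson $a$, then
\[
M_N(K_1,u_2,\dots,u_N)=\mathrm{const}\cdot\NN_a^{(N-1)}(u_2,\dots,u_N),\qquad\mathrm{const}\ne0 .
\]
\end{lemma}

Here a polynomial in the fields is evaluated on plane waves by taking its multilinear part. For a gauge Lagrangian the right-hand side vanishes for all $N$, so by \eqref{u} the external strings drop out as well. In first order, $\delta_cL_1$ is a free gauge variation. By $\NN^{(2)}=0$ it equals minus the variation of $\LL_0$ under the field-dependent part of \eqref{delta}, which is a total derivative on free fields. This proves (i).

\subsection{Lightlike strings}

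A \emph{frame} is a complex Lorentz transform of a fixed null tetrad $q,\bar q,\eta_+,\eta_-$ with $q\cdot\bar q=1=-\eta_+\cdot\eta_-$. Let $\eta_0$ be the fifth unit vector, and put $\beta=q\cdot k$, $p=\eta_+\cdot k$, $\bar p=\eta_-\cdot k$. To evaluate an amplitude \emph{in a frame} means to take $n=\bar n=q/\beta$ on every line. The wave functions are then built from
\begin{equation}\label{LF}
u_h=\eta_h-\frac{\eta_h\cdot K}{\beta}\,q\quad(h=\pm,0),\qquad
\psi=\beta^{-1/2}(\slashed k+\lambda m)\zeta,\quad\slashed q\zeta=0 .
\end{equation}
The vector $u_0$ occurs only for massive particles. For higher spins, the constraints on the polarizations become $\eta^2=0$ and $(\slashed\eta+\eta_5)\zeta=0$, where $\eta$ is a linear combination of the $\eta_h$. They do not involve the momentum. So each particle has a basis of wave functions that are polynomial in $p,\bar p,\lambda$ and have definite helicity $h$ under rotations of the $\eta_\pm$ plane. For spins $\le 1$, the states with $h=0$ correspond to a basis of $E$.

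Every on-shell configuration with $\lambda=0$ and $\beta_i\ne0$ is a limit of configurations with $\lambda\neq0$ (App.~\ref{a:LF}). Identities between amplitudes therefore persist at $\lambda=0$. There we write $k=|k\ra[k|$ and $q=|a\ra[b|$. Up to numerical constants,
\begin{equation}\label{spinor}
u_+=\frac{|a\ra[k|}{[bk]},\quad u_-=\frac{|k\ra[b|}{\la ak\ra},\quad u_0=\eta_0,\quad
\psi_+=\Big(\frac{\la ak\ra}{[bk]}\Big)^{\frac12}|k],\quad
\psi_-=\Big(\frac{[bk]}{\la ak\ra}\Big)^{\frac12}|k\ra .
\end{equation}

\begin{lemma}\label{compare}
Let two models with the same particles have, in every frame, the same amplitudes with fewer than $N$ legs. Let $\Delta$ be the difference of their $N$-leg amplitudes in a frame. If $N\ge5$, then $\Delta=0$. If $N=4$, then $\Delta=C_h(\beta_1,\dots,\beta_4)$ is independent of $p_i,\bar p_i,\lambda$, and vanishes unless $\sum_ih_i=0$.
\end{lemma}

\begin{lemma}\label{contact}
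For $N=4$, suppose in addition that the difference at $\lambda=0$ is independent of the internal strings and invariant under $u\to u+\alpha K$ on every leg. Then $C_h=0$ unless all $h_i=0$, and in that case $C_h$ is a constant.
\end{lemma}

\section{The general model}\label{s:general}

Let a model satisfy the PSI through third order. We construct $\LL$ step by step, and denote its amplitudes by $M'_N$.

\subsection{First order}

\begin{proposition}\label{high}
$M_3$ vanishes if one of the three particles has spin $s\ge\frac32$.
\end{proposition}

\noindent\emph{Proof:}
Let this be particle 1. By continuity we may assume that the momenta are not collinear. It suffices to consider the states $\eps^{\otimes s}$ or $\eps^{\otimes\ell}\otimes\psi$ for generic null $\eps$, because they span the polarization space. By Lemma~\ref{indep} we are free to choose $n_1,n_2,n_3$. Take $n_1\cdot\eps=0$, so that $u_1=\eps$.

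Consider a complex boost under which $\eps$ has weight $+1$. An arbitrary vector has components of weight $\ge-1$, and an arbitrary spinor has components of weight $\ge-\frac12$. A vector orthogonal to $\eps$ has only weights $\ge0$, and a spinor annihilated by $\slashed\eps$ has weight $+\frac12$. Leg 1 therefore has weight $s$. The vertex is Lorentz invariant, so it vanishes if the total weight of its arguments is positive.

Suppose that $\eps\cdot k_2=-\eps\cdot k_3\ne0$. Choose $n_j=\eps/(\eps\cdot k_j)$ for $j=2,3$. Then all five-vectors on these legs are orthogonal to $\eps$. By power counting, the vertex contains either at most one derivative and no spinors, or two spinors and no derivative. The total weight is at least $s-1>0$.

If particle 1 is massive, the null vectors $\eps$ span $k_1^\perp$, so that $\eps\cdot k_2\neq0$ generically. If it is massless with helicity $+s$, then $\eps=|a\ra[1|$. The condition $\eps\cdot k_2\ne0$ fails for all $a$ only if all three momenta have the form $k_j=|j\ra[1|$. In this case, if particle 3 has helicity $\le-\frac32$, the previous argument applies to it. Otherwise take $\eps=k_2$. Now all momenta have weights $\ge0$, and so has leg 2. Leg 3 has weights $\ge0$ if its helicity is nonnegative, and weights $\ge-1$ if not. Again the total is at least $s-1>0$. Helicity $-s$ is treated in the same way with the two types of spinors exchanged. \qed

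\medskip
The free fields satisfy $G^a:=\pa^\mu A^a_\mu+\la t_a,\Phi\ra=0$, which is the relation $K\cdot u=0$.

\begin{proposition}\label{first}
There are data $f,T,\theta,Y,V_3$ with $\NN^{(2)}=0$ such that, up to a total derivative, the part of $L_1$ involving only spins $\le1$ equals the cubic part of $\LL$ plus $\sum_aG^aR_a$. Here each $R_a$ is a real linear combination of terms $A^b\cdot A^c$ and $\Phi^i\Phi^j$. In particular, $M_3=M_3'$.
\end{proposition}

\noindent\emph{Proof:}
The possible cubic monomials are of the types $AA\pa A$, $A\Phi\pa\Phi$, $AA\Phi$, $\Phi^3$, $A\psi^\dagger\psi$, and $\Phi\psi\psi$ with its conjugate. After integration by parts, the first two types consist of
\[
\alpha_{abc}A^a_\mu A^b_\nu\,\pa^\mu A^{c\nu}\quad(\alpha_{abc}=-\alpha_{acb}),\qquad
\la\Phi,T_{A_\mu}\pa^\mu\Phi\ra\quad(T\text{ antisymmetric}),
\]
terms with the Levi-Civita tensor $\epsilon$, and terms $(\pa\cdot A^a)R_a$. In the last ones insert $\pa\cdot A^a=G^a-\la t_a,\Phi\ra$. The term $G^aR_a$ does not contribute to $M_3$, and the remainder is of type $AA\Phi$ or $\Phi^3$.

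At $\lambda=0$, the vertex of three vector bosons with four-vector polarizations is proportional to
\[
\big(\alpha_{123}\,(\eps_2\cdot\eps_3)\,\eps_1\cdot(k_3-k_2)+\text{cyclic}\big)
+\epsilon\big(\eps_1,\eps_2,\eps_3,\textstyle\sum_i b_ik_i\big)
\]
with constants $b_i$. It has to vanish for $\eps_1=k_1$:
\[
2(\alpha_{231}-\alpha_{312})(\eps_2\cdot k_1)(\eps_3\cdot k_1)+(b_2-b_3)\,\epsilon(k_1,\eps_2,\eps_3,k_2)=0 .
\]
The two kinematical factors have opposite parity, and neither vanishes identically for complex momenta. Both coefficients are therefore zero, and likewise for the other legs. So $f:=\alpha$ is totally antisymmetric, and the $\epsilon$-term is a total derivative.

The remaining couplings define $\theta,Y,V_3$. Apart from $G^aR_a$, the interaction now differs from the cubic part of $\LL$ only by a term $\frac12\la\kappa(A^\mu,A_\mu),\Phi\ra$, where $\kappa:\g\times\g\to E$ is symmetric. We apply Lemma~\ref{ward} with $N=3$ to $\LL$ with this term added. The expression
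\begin{align*}
&\la\pa^\mu\Phi-t_{A^\mu},r(w,A_\mu)\ra-\la\pa^\mu\Phi,\kappa(w,A_\mu)\ra-\la\Phi,\kappa(w,\pa\cdot A)\ra
+\tfrac12\la\kappa(A^\mu,A_\mu),t_w\ra\\
&\qquad-U_w^{(2)}(\Phi)-\tfrac12\big(\psi^TZ_w(0)\psi+\text{h.c.}\big)
\end{align*}
must then vanish on shell. Take on leg 2 the vector boson $x\in\g$ with the wave function $u_+$, and on leg 3 any state of helicity zero. The quantities $t,r,\kappa$ are of order $\lambda$, so is the four-vector part of $u_0$, and $U^{(2)}$ is of order $\lambda^2$. The term of order $\lambda$ is thus proportional to
\[
(u_+\cdot k_3)\,\la\Phi_3,\ r(w,x)-\kappa(w,x)\ra .
\]
Hence $r=\kappa$. Since $r$ is antisymmetric and $\kappa$ is symmetric, both vanish. Two states of helicity zero now give $U^{(2)}=0$, and two fermions of equal helicity give $Z_w(0)=0$. \qed

\subsection{Second order}

The next lemma will be used in second and in third order.

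\begin{lemma}\label{pot}
Let $N=4$ or $5$. Suppose that $\NN_w=-U_w$, that $U^{(j)}=0$ for $j<N-1$, and that $M_N'=M_N$ in every frame. Then $U^{(N-1)}=0$.
\end{lemma}

\noindent\emph{Proof:}
Fix generic momenta and the physical polarizations $\eps_i$. Then $M_N$ is independent of $q$. By Lemma~\ref{ward}, $M'_N$ depends on $q$ only through $u_i=\eps_i-(q\cdot\eps_i/q\cdot k_i)K_i$. Let leg 1 be the vector boson $a$, and let $q$ approach a generic null vector orthogonal to $k_1$. The only singular term in $M'_N$ is a nonzero multiple of
\[
\frac{q\cdot\eps_1}{q\cdot k_1}\;U_a^{(N-1)}(\Phi_2,\dots,\Phi_N),
\]
where $\Phi_j$ is the component of the $j$-th wave function in $E$. We may choose $q\cdot\eps_1\neq0$ in the limit. Each $\Phi_j$ can be made a nonzero multiple of any basis vector of $E$, by taking a scalar or a massive vector boson with $q\cdot\eps_j\ne0$. The absence of the singularity gives $U_a^{(N-1)}=0$. \qed

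\begin{proposition}\label{second}
The defects $J,\rho,\Theta,Z$ vanish. There is a quartic term $V_4$ such that $U^{(3)}=0$ and $M_4=M_4'$.
\end{proposition}

\noindent\emph{Proof:}
Set $V_4=0$ provisionally, and let $\Delta=M_4-M'_4$. By Lemmas~\ref{indep} and \ref{ward}, $\Delta$ is independent of the internal strings. By Prop.~\ref{first}, Lemma~\ref{compare} applies.

\emph{Step 1: the dimensionless relations.}
At $\lambda=0$, $\Delta$ vanishes in every frame when the total helicity is $2$. Let leg 1 be a vector boson of helicity $+1$. Drop the normalization factors in \eqref{spinor}, so that the identity $\Delta=0$ is polynomial in $a$ and $b$, and put $|a\ra=|1\ra$. The wave function on leg 1 becomes $k_1$. There $M_4$ vanishes, and $M'_4$ is given by Lemma~\ref{ward}. Hence $\NN^{(3)}|_{\lambda=0}$ vanishes on the remaining three wave functions if $h_2+h_3+h_4=1$.

The tensor $\la J(w,x,y),z\ra$ is totally antisymmetric, because $f$ is. The first term of \eqref{N} therefore gives its components times $(u_3\cdot u_4)\,u_2\cdot(k_4-k_3)+\text{cyclic}$. For $u_2=|1\ra[2|$, $u_3=|1\ra[3|$ and $u_4=|4\ra[b|$, this factor is proportional to
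\[
\la14\ra^2\big([24][3b]-[2b][34]\big)=\la14\ra^2[23][4b].
\]
The other terms of \eqref{N} are read off directly:
\[
\begin{array}{c|c|c}
(h_2,h_3,h_4)&\text{defect}&\text{kinematical factor}\\ \hline
(1,1,-1)&J&\la14\ra^2[23][4b]\\
(1,0,0)&\rho&\la14\ra[24]\\
(1,\frac12,-\frac12)&\Theta&\la14\ra[23]\\
(0,\frac12,\frac12)&Z&[34]
\end{array}
\]
In each row only the indicated defect contributes, and the factor is generically nonzero. So all four defects vanish, and $\NN_w=-U_w$.

\emph{Step 2: the contact term.}
The remaining $U^{(3)}$ is of order $\lambda$. So at $\lambda=0$, $\Delta$ is invariant under $u\to u+\alpha K$ on every leg. This includes amplitudes with higher spins, for which $\Delta=M_4$. By Lemma~\ref{contact}, and for all $\lambda$, $\Delta$ is constant in each frame and is nonzero only if all helicities are zero.

If leg 1 has spin $s>1$, it follows that $M_4$ vanishes on its states of helicity $\pm s$ in every frame. These states span its polarization space, so $M_4=0$.

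For spins $\le1$, the constants define a quadrilinear form on $E$. It is symmetric by Bose symmetry and real by hermiticity. Choose $V_4$ such that the vertex $-V_4$ equals this form. The components in $E$ of the wave functions \eqref{LF} are constant for $h=0$ and vanish otherwise. Hence, with this $V_4$, $M_4'=M_4$ in every frame.

\emph{Step 3.}
Lemma~\ref{pot} now gives $U^{(3)}=0$. So $M'_4$ is string-independent by Lemma~\ref{ward}, and equals $M_4$ for all strings. \qed

\subsection{Third and higher orders}

\noindent\emph{Proof of Theorem~\ref{main}(ii):}
The amplitudes with three and four legs agree. By Lemma~\ref{compare}, $M_5=M'_5$ in every frame, and Lemma~\ref{pot} gives $U^{(4)}=0$. All defects now vanish, so $\LL$ is a gauge Lagrangian. By (i), all $M'_N$ are string-independent. By induction with Lemma~\ref{compare}, $M_N=M'_N$ in every frame for all $N$. Whenever $M_N$ is string-independent, the equality holds for all strings.

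As for uniqueness, $M_3$ at $\lambda=0$ determines $f,T,\theta,Y$. Its components of helicity zero then determine $V_3$, and those of $M_4$ determine $V_4$. \qed

\subsection{The interaction density}

\noindent\emph{Proof of Theorem~\ref{main}(iii):}
With kinematical propagators, total derivatives do not contribute to any amplitude. We first show that $R_a=0$ in Prop.~\ref{first}.

Consider in $M_4$ the line with momentum $k=k_1+k_2$. The current derived from $\LL$ is conserved, because $\NN^{(2)}=0$. The term $G^aR_a$ adds to the current of the vector boson $a$ a multiple of $K\,R_a(u_1,u_2)$. The contributions in which $G$ acts on an external leg vanish. So $K\cdot j_a$ is a fixed nonzero multiple of $(k^2-m_a^2)R_a(u_1,u_2)$. By \eqref{kin}, the part of $M_4$ quadratic in the string vector $n$ of this line is proportional to
\[
n^2\sum\nolimits_a(k^2-m_a^2)\,R_a(u_1,u_2)\,R_a(u_3,u_4).
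\]
By Lemma~\ref{indep} the sum vanishes. By continuity it also vanishes for forward scattering, where the waves 3 and 4 are the complex conjugates of 1 and 2. For $k^2>\max_am_a^2$ it is then a sum of nonnegative terms, so that $R_a(u_1,u_2)=0$. Polarizations orthogonal to $k_1$ and $k_2$ show that the coefficients of $A^b\cdot A^c$ vanish. Wave functions with nonzero components in $E$ then remove the remaining coefficients.

The exchange diagrams of $L$ and $\LL$ thus coincide. The difference of the quartic terms is a bosonic vertex without derivatives that vanishes on shell. At $\lambda=0$, the components of the wave functions in $E$ are arbitrary, and their vector parts $\eps_i$ are constrained only by $k_i\cdot\eps_i=0$. Given generic $\eps_i$, choose null vectors $k_i\perp\eps_i$ in a common generic hyperplane. These four vectors are linearly dependent and can be rescaled to add up to zero. So the vertex vanishes on generic arguments, and hence identically. The last assertion follows from (i). \qed

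\subsection{The shape of the potential}

By Theorem~\ref{main}, each string-independent model has a well-defined potential $V$. The only restrictions on it are its degree, its quadratic part, and $U_w=0$. We now put the last condition in the familiar form.

\begin{proposition}\label{shape}
For a gauge Lagrangian, there is a linear combination $v\in E$ of the physical scalar directions such that
\[
t_w=T_wv+t^0_w,\qquad T_xt^0_w=0,\qquad t^0_{[w,x]}=0 .
\]
The potential is invariant under the translations by $t^0_w$, and under the rotations $\Phi+v\mapsto e^{T_w}(\Phi+v)$. One can choose $v$ orthogonal to the common kernel of the $T_w$. Then $v\ne0$ if and only if $\LL$ contains a coupling $A^a\cdot A^b\,H_i$. This is the case whenever $f_{abc}\neq0$ for some massive vector boson $c$.
\end{proposition}

The translations $t^0$ describe abelian St\"uckelberg masses.

\medskip
\noindent\emph{Proof:}
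Let $E_0$ be the common kernel of the $T_w$, and $E_1=E_0^\perp$. The operator $C=\sum_aT_a^2$ commutes with all $T_w$ and is invertible on $E_1$. From $r=\rho=0$ and the antisymmetry of $f$,
\[
T_w\sum\nolimits_aT_at_a=Ct_w+\sum\nolimits_a\big(T_{[w,a]}t_a+T_at_{[w,a]}\big)=Ct_w .
\]
So for $v:=C^{-1}\sum_aT_at_a\in E_1$, the vector $T_wv$ is the component of $t_w$ in $E_1$. Let $t^0_w$ be its component in $E_0$. Projecting $r=0$ to $E_0$ gives $t^0_{[w,x]}=0$. Since $\la v,t_w\ra=0$ for all $w$, $v$ has no escort components.

On polynomials of degree $\le4$, the derivative along $t_w+T_w\Phi$ is the sum of a nilpotent translation and a semisimple rotation about $-v$. The two commute, so each of them annihilates $V$.

The coupling of type $AA\Phi$ in $\LL$ is $\la t_{A^\mu},T_{A_\mu}\Phi\ra$. It vanishes if $v=0$. If $v\ne0$, its value at $\Phi=v$ is $\la T_{A^\mu}v,T_{A_\mu}v\ra\ne0$. Finally, $v=0$ implies $t_{[w,x]}=0$, which means that $f_{abc}=0$ for massive $c$. \qed

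\begin{corollary}\label{vacua}
Let $v\ne0$.

(a) For any number of scalars, the potential $V|_{\chi=0}$ of the physical scalars has a second stationary point with $V=0$ and nonnegative Hessian, at a distance greater than $\sqrt2\,|v|$ from the origin.

(b) If there is exactly one scalar, of mass $m_H$, and $\Phi_1$ denotes the component of $\Phi$ in $E_1$, then
\[
V=\frac{m_H^2}{8|v|^2}\big(|\Phi_1+v|^2-|v|^2\big)^2 .
\]
At $\chi=0$ this is \eqref{VH}, with $|v|$ in the place of $m/g$, whatever the other particles are.
\end{corollary}

\noindent\emph{Proof:}
(a) Let $\Gamma$ be the closure of the group generated by the $e^{T_w}$. It is compact. Choose $\gamma\in\Gamma$ minimizing $\la v,\gamma v\ra$. Stationarity gives $\la T_wv,\gamma v\ra=0$. So $\Phi_*=\gamma v-v$ is orthogonal to all $t_w$ and has no escort components. The average of $v$ over $\Gamma$ is an invariant vector in $E_1$, hence zero. The minimum is therefore negative, and $|\Phi_*|>\sqrt2|v|$. An isometry preserving $V$ maps $0$ to $\Phi_*$, which gives the other assertions.

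(b) Now the $t_w$ span $v^\perp$. So the $t^0_w$ span $E_0$, and $V$ depends only on $\Phi_1$. Likewise the $T_wv$ span $E_1\cap v^\perp$. Hence the orbits of the multiples of $v$ are open in the spheres of $E_1$, which are connected because $\dim E_1\geq2$. It follows that $V$ is a polynomial of degree $\le2$ in $|\Phi_1+v|^2$. Its Taylor expansion to second order at $\Phi=0$ fixes the three coefficients. \qed

\section{Comparison with other approaches}\label{s:comp}

\subsection{The Abelian Higgs Model and other string-localized models}

Take one vector boson and one scalar, with $\delta\chi=w(m+gH)$ and $\delta H=-gw\chi$. Then $|v|=m/g$, and Cor.~\ref{vacua} gives
\[
V=\frac{m_H^2}2H^2+\frac{gm_H^2}{2m}H(H^2+\chi^2)+\frac{g^2m_H^2}{8m^2}(H^2+\chi^2)^2 .
\]
With $\chi=m\phi$, the interaction $\LL-\LL_0$ coincides with $gL_1+\frac12g^2L_2$ of \cite{MRS} at $c_B=c_H=0$, for the values $a=-m_H^2/2m^2$ and $b=-m_H^2/4m^2$ found there. The terms $G^aR_a$ generalize the couplings with coefficients $\alpha_i$ in that paper. Its other choices of $c_B,c_H$ are covered by Def.~\ref{model}. It also shows that the third order cannot be omitted from Theorem~\ref{main}.

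The Lie algebra structure of vector boson couplings was derived in SQFT in \cite{GGM,GRV}, and the couplings of electroweak fermions in \cite{GMV}. The universality in Cor.~\ref{vacua}(b) was found in the bosonic setting of \cite{GRV}. Theorem~\ref{main} removes the restrictions on the number of scalars, on the spins and on the propagators. Its parts (ii) and (iii) are the converse of the result of \cite{R26}. In the BRST approach, the corresponding constraints for several scalars are discussed in \cite{Scharf,DGSV}.

\subsection{Tree unitarity and on-shell methods}

The list of theories that we obtain is the one that Cornwall, Levin and Tiktopoulos \cite{CLT} derived from tree unitarity; see also \cite{LS}, and \cite{LY,Trott} for on-shell versions. These authors consider local theories of spin $\le1$ and impose a bound on the growth of amplitudes. In SQFT the bound is built in, while the Feynman rules are nonlocal and a local Lagrangian is not available at the outset. Our proof does not use their theorem, and it derives the restriction to spin $\le1$. Related restrictions on higher spins are known for massless particles \cite{McR,AHH} and for effective theories of massive particles \cite{BH}.

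Several of our tools come from the study of amplitudes. Lemma~\ref{ward} uses the currents of Berends and Giele \cite{BG}. The choice of a polarization vector as the gauge direction in Prop.~\ref{high} is familiar from the space-cone gauge \cite{CS}. The variables in App.~\ref{a:LF} are those of light-front vertices \cite{BBB,Met}. The case $N\ge5$ of Lemma~\ref{compare} is a version, for arbitrary spins and string-dependent propagators, of the on-shell constructibility of renormalizable theories \cite{CEK}.

\section{Discussion}

At tree level, the PSI selects exactly the Yang--Mills--Higgs theories, including abelian St\"uckelberg masses. The two degenerate minima of \eqref{VH} are an instance of a general fact: the escort fields and the physical scalars form one multiplet, and the potential is invariant under its rotations about a shifted origin. Although string-localized fields make interactions of higher spins power-counting renormalizable, none of these interactions contributes to a string-independent S-matrix.

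The scope of the result is that of Def.~\ref{model}. It concerns finitely many particles, interactions of dimension at most four, and tree amplitudes at generic momenta. It does not address gravity, infinite spin, or the infrared singularities of massless models. Loop corrections may impose further conditions, such as the cancellation of anomalies. They cannot enlarge the list, because the tree-level conditions are necessary.

\appendix

\section{String variations}\label{a:SI}

\noindent\emph{Proof of Lemma~\ref{indep}:}
Let $k_1,\dots,k_d$ be real and pairwise non-collinear. Take $c$ supported in a small open set that avoids the hyperplanes $e\cdot k_j=0$. Then $n(k_j)=\bar n(k_j)$ is real. The attainable tuples $(n(k_1),\dots,n(k_d))$ form a convex subset of the affine space $\{n_j\cdot k_j=1\}$.

This subset has interior points. Otherwise there would be vectors $z_j$, not all proportional to the respective $k_j$, such that $\sum_j(e\cdot z_j)/(e\cdot k_j)$ is constant on an open set of directions $e$. By homogeneity and analyticity it would be constant for all $e$. But the absence of a pole at $e\cdot k_j=0$ forces $z_j\propto k_j$.

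For $N\ge4$ and generic physical momenta, the $k_I$ belonging to different lines are pairwise non-collinear. So the polynomial $M_N$ is constant on an open set of real $n_I$, hence for all complex $n_I$. This extends to complex momenta, because the on-shell variety parametrized in App.~\ref{a:LF} is irreducible and the physical momenta are Zariski dense in it.

For $N=3$, evaluate $\delta_cL_1=\pa Q_1$ on three real on-shell plane waves without imposing momentum conservation. This expresses the variation of the vertex as $k_1+k_2+k_3$ contracted with a polynomial in the $k_i$, $n_i$, $\delta n_i$ and the polarizations. By the same argument, the identity holds for all complex values. Now set $k_1+k_2+k_3=0$.

The last statement follows from \eqref{u}, since $n\cdot\eps$ can take any value. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{ward}:}
Let $\Psi$ stand for all fields, and write the Euler--Lagrange expression as $\mathcal E=\mathcal K\Psi+j(\Psi)$ with $\mathcal K\Psi$ linear. For a vector boson, $\mathcal K\Psi=-K^2\Psi+K(K\cdot\Psi)$ in five-vector notation, so that $K\cdot\mathcal K\Psi=0$.

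For a set $I$ of legs, let $j_I$ be the sum of the trees with legs $I$ and one amputated root. Let $\Psi_I$ be the same sum with the root propagator attached, and $\Psi_{\{i\}}=u_i$. Then $\mathcal E_I=\mathcal K\Psi_I+j_I$ is the part of $\mathcal E(\sum_{I'}\Psi_{I'}e^{-ik_{I'}x})$ linear in each wave of $I$. It vanishes for $|I|=1$, and in the components belonging to physical scalars and fermions. For a vector boson, \eqref{kin} gives
\begin{equation}\label{EI}
\mathcal E_I=\bar n\,(K\cdot j_I).
\end{equation}
The variation of the action is $\int\mathcal E\cdot\delta\Psi=\int\NN_w$. By \eqref{delta}, the part of this identity linear in each wave of $I$ reads
\[
K\cdot j_I+(\text{terms linear in }\mathcal E_{I'},\ I'\subsetneq I)=\mathrm{const}\cdot\NN_I .
\]
Here $\NN_I$ involves only the $\NN^{(j)}$ with $j\le|I|$. By induction, $K\cdot j_I=0$, and hence $\mathcal E_I=0$ by \eqref{EI}, for all $|I|<N-1$. For $I=\{2,\dots,N\}$ the identity gives the asserted formula.

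Finally, the string of the internal line $I$ enters $M_N$ only through \eqref{kin}, with the currents $j_I$ and $j_{I^c}$. Both have at most $N-2$ legs and are conserved. So $n$ and $\bar n$ drop out. \qed

\section{Amplitudes in a frame}\label{a:LF}

The mass shell condition fixes $\bar q\cdot k=(2p\bar p+\lambda^2m^2)/2\beta$. Momentum conservation becomes $\sum\beta_i=\sum p_i=\sum\bar p_i=0$ together with
\[
\Omega:=\sum\nolimits_i\frac{2p_i\bar p_i+\lambda^2m_i^2}{\beta_i}=0 .
\]
Fix generic $\beta_i$. Let $\mathcal C$ be the cone $\Omega=0$ in the linear space of the variables $(p,\bar p,\lambda)$.

Take a trivalent tree with $N$ legs, and assign masses to its internal lines. For a vertex $\nu$, let $\Omega_\nu$ be the analogous sum over its three incoming lines. Labelling these by $1,2,3$, one has
\[
\Omega_\nu=-\frac{2P_\nu\bar P_\nu}{\beta_1\beta_2\beta_3}+\mathrm{const}\cdot\lambda^2,\qquad
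P_\nu=\beta_1p_2-\beta_2p_1,\quad\bar P_\nu=\beta_1\bar p_2-\beta_2\bar p_1 .
\]
The contributions of internal lines cancel in pairs, so $\Omega=\sum_\nu\Omega_\nu$. The $N-2$ linear forms $P_\nu$ are independent, because they all vanish only if $p\propto\beta$. The same holds for the $\bar P_\nu$. Consequently no component of $\mathcal C$ lies in $\lambda=0$, which justifies the limits taken in the text.

For $N\ge4$, $\Omega$ has rank at least $4$. We use two standard facts. A quadric cone of rank $\ge3$ is irreducible and normal. On a normal affine variety, a rational function without poles in codimension one is the restriction of a polynomial \cite[Ex.~II.6.5, Prop.~II.6.3A]{Har}.

\medskip
\noindent\emph{Proof of Lemma~\ref{compare}:}
In a frame, each diagram is a sum of terms with polynomial numerators on $\mathcal C$ and denominators $k_I^2-\lambda^2m^2$. It is homogeneous of degree $4-N$ under a joint scaling of $(\beta,p,\bar p,\lambda)$. The boost that rescales $q$ leaves $n$ and \eqref{LF} unchanged, so the diagram has degree $0$ in $\beta$ alone. It therefore has degree $4-N$ in $(p,\bar p,\lambda)$.

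We show that $\Delta$ has no poles in codimension one. The lines of any diagram are among those of some trivalent tree. The denominator of a line $I$ equals $\beta_I$ times the sum of the $\Omega_\nu$ on one side of that line. Putting $d$ internal lines on shell therefore imposes, together with $\Omega=0$, the vanishing of $d+1$ quadratic forms. Each is nondegenerate in its own set of variables $P_\nu,\bar P_\nu$, and they share only $\lambda$. The locus has codimension $d$ in $\mathcal C$. None of its components lies in $\lambda=0$, and the differentials of the forms are independent at their generic points.

Thus, along any irreducible hypersurface of $\mathcal C$, each term has at most one vanishing denominator, and this vanishes to first order. Collect all terms containing a given such denominator, labelled by $(I,m)$. On the hypersurface, Def.~\ref{model}(b) expresses their common numerator as a sum over the states of mass $m$ of products of two amplitudes with fewer legs. These are regular at its generic point, and they agree in the two models. So the pole cancels in $\Delta$. If several denominators vanish on the same hypersurface, the cancellation holds for each of them separately.

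Hence $\Delta$ is a polynomial on $\mathcal C$, homogeneous of degree $4-N$. It vanishes for $N\ge5$, and is constant on $\mathcal C$ for $N=4$. In the latter case, invariance under rotations of the $\eta_\pm$ plane requires $\sum_ih_i=0$. \qed

\medskip
\noindent\emph{Proof of Lemma~\ref{contact}:}
Fix generic momenta at $\lambda=0$ and vary the frame. By Lorentz invariance, $C_h$ is the same function in every frame. It is rational up to factors $\beta_i^{1/2}$, and homogeneous of degree $0$.

Modulo $k$, the vector $|a\ra[k|/\la ak\ra$ is independent of $a$, and $|k\ra[b|/[bk]$ is independent of $b$. So by \eqref{spinor}, a basis state of helicity $h$ is, modulo $K$ in each vector index, $(\la ak\ra/[bk])^h$ times a state independent of the frame. The hypothesis therefore gives
\[
C_h(\beta)=B\prod\nolimits_i\Big(\frac{\la ai\ra}{[bi]}\Big)^{h_i},\qquad\beta_i\propto\la ai\ra[bi],
\]
with $B$ independent of $a$ and $b$. As the frame varies, the ratios of the $\beta_i$ fill an open set. So $C_h=0$ if $B=0$.

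Let $B\neq0$. For generic $b$ and $|a\ra\to|1\ra$, one approaches a generic point of the locus $\beta_1=0$, and finds that $C_h$ has order $h_1$ along it. For generic $a$ and $|b]\to|1]$, one approaches a generic point of the same locus and finds the order $-h_1$. Hence $h_1=0$, and likewise for the other legs. Then $C_h=B$ is constant. \qed

\end{document}
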